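\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\adeg}{\widehat{\deg}}
\DeclareMathOperator{\Ann}{Ann}
\title[Arithmetic standard conjectures on self-products of curves]{On the arithmetic standard conjectures for tautological classes on self-products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the conjectures of Gillet and Soul\'e for the ring of arithmetic tautological classes, modulo numerical equivalence, on the self-products of a curve over a number field. We prove the hard Lefschetz theorem for every curve and all but finitely many scalings of the metric. The Hodge index inequalities, on all self-products, in all codimensions and for all N\'eron--Tate polarizations, turn out to be equivalent to one inequality, namely Zhang's conjectured lower bound for $\hat{\omega}^2$ in terms of $\varphi$. Hence they hold for all hyperelliptic curves and, in every genus, for all but finitely many curves of bounded degree in a dense open subset of the moduli space. The proof writes the arithmetic intersection numbers as a sum of the intersection numbers of two models in complex geometry.
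\end{abstract}
\maketitle

\section{Introduction}
Extending work of de Jong \cite{dJo18}, Wilms \cite{Wil19} evaluated the arithmetic intersection numbers of tautological line bundles on the powers of a curve by means of graphs. Combined with the Hodge index theorem for divisors, this gave him one half of a lower bound for $\hat\omega^2$ that Zhang \cite{Zha10} had derived from the arithmetic standard conjectures of Gillet and Soul\'e \cite{GS94}. These conjectures predict much more, namely a hard Lefschetz theorem and a Hodge index inequality in every codimension on every power of the curve. In this paper we determine when these predictions hold for tautological classes.

Let $X$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a number field $K$, with semistable reduction. We denote by $\hat\omega$ and $\hat\Delta$ the dualizing sheaf and the diagonal bundle with their admissible adelic metrics, and by $\varphi(X)$ the sum of Zhang's local invariants over all places. By \cite[Theorem~1.3.1]{Zha10}, the number
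$$h(X)=\frac{2g+1}{2g-2}\hat\omega^2-\varphi(X)$$
is the Beilinson--Bloch height of the canonical Gross--Schoen cycle on $X^3$. Zhang's conjectured bound is
\begin{align}\label{zhang}
h(X)\ge0,
\end{align}
whereas \cite[Theorem~1.2]{Wil19} gives $h(X)\ge-\frac12\varphi(X)$.

Let $F$ be the pullback of a metrized line bundle of arithmetic degree $1$ on $\mathrm{Spec}(K)$. A \emph{tautological class} on $X^r$ is a real linear combination of formal pushforwards, along projections $X^{r+n}\to X^r$, of monomials in $F$, the bundles $p_{jk}^*\hat\Delta$ and the pullbacks of admissible line bundles on $X$. Intersection numbers of such classes are intersection numbers of adelic line bundles on higher powers of $X$. Dividing by the kernel of this pairing, we obtain a graded ring
$$\widehat R(X^r)=\bigoplus_{p=0}^{r+1}\widehat R^p(X^r),\qquad \adeg\colon\widehat R^{r+1}(X^r)\to\RR.$$
The precise definition is in Section \ref{secgraphs}. For $L\in\widehat R^1(X^r)$ we consider the following two properties, required for all $p$ with $2p\le r+1$.
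\begin{itemize}
\item[(HL)] The map $L^{r+1-2p}\colon\widehat R^p(X^r)\to\widehat R^{r+1-p}(X^r)$ is bijective.
\item[(HI)] If $x\in\widehat R^p(X^r)$ is non-zero and primitive, that is $L^{r+2-2p}x=0$, then $(-1)^p\adeg(L^{r+1-2p}x^2)>0$.
\end{itemize}

For a degree $1$ class $\alpha$ on $X$ we use Wilms' bundles
\begin{align}\label{delta}
\hat\Delta^\alpha_{jk}=\begin{cases}p_{jk}^*\hat\Delta-p_j^*\hat\alpha-p_k^*\hat\alpha+\hat\alpha^2F&\text{if }j\ne k,\\ -p_j^*\hat\omega-2p_j^*\hat\alpha+\hat\alpha^2F&\text{if }j=k.\end{cases}
\end{align}
By a \emph{N\'eron--Tate polarization} of $X^r$ we mean a class
\begin{align}\label{polarization}
L=-\frac12\sum_{j,k=1}^rt_{jk}\hat\Delta^\alpha_{jk},
\end{align}
where $(t_{jk})$ is a positive definite real symmetric matrix. By \cite[Lemma~7.1]{Wil19}, it is the pullback of the canonically metrized ample class that $(t_{jk})$ defines on the $r$-th power of the Jacobian. Scaling its metric gives the classes $L+\lambda F$ with $\lambda\in\RR$. Our main result is the following.

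\begin{Thm}\label{mainthm}
Let $X$ be a smooth projective geometrically connected curve of genus $g\ge2$ with semistable reduction over a number field. The following are equivalent.
\begin{enumerate}[(a)]
\item $h(X)\ge0$.
\item For every $r\ge1$, every N\'eron--Tate polarization $L$ of $X^r$ and every $\lambda>0$, the class $L+\lambda F$ satisfies \emph{(HL)} and \emph{(HI)} on $\widehat R(X^r)$.
\item For some $r\ge3$, some N\'eron--Tate polarization $L$ of $X^r$ and some $\lambda\in\RR$, the class $L+\lambda F$ satisfies \emph{(HI)} with $\ge$ in place of $>$.
\end{enumerate}
\end{Thm}

Thus no Hodge index inequality for these classes and polarizations imposes a condition on $\hat\omega^2$ beyond (\ref{zhang}). Together with the Northcott property of $h$ proved by Gao and Zhang \cite{GZ24}, the theorem gives unconditional results.

\begin{Cor}\label{unconditional}
Statement (b) of Theorem \ref{mainthm} holds for every hyperelliptic curve. Moreover, for every $g\ge3$ there are a dense open subset $U\subseteq\mathcal M_g$ and a constant $c_g$ such that it holds for every curve in $U(\overline{\mathbb Q})$ of stable Faltings height at least $c_g$. For every $d$, it holds for all but finitely many points of $U(\overline{\mathbb Q})$ of degree at most $d$.
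\end{Cor}

We also get inequalities for the canonical metrics themselves and for several polarizations at once.

\begin{Cor}\label{mixed}
Assume $h(X)\ge0$, let $2\le 2p\le r+1$ and $n=r+1-2p$, and let $x\in\widehat R^p(X^r)$.
\begin{enumerate}[(a)]
\item If $L$ is a N\'eron--Tate polarization and $L^{n+1}x=0$, then $(-1)^p\adeg(L^nx^2)\ge0$.
\item Let $L_0,\dots,L_n$ each be the sum of a N\'eron--Tate polarization and a positive multiple of $F$, all with the same $\alpha$. If $x\ne0$ and $L_0\cdots L_nx=0$, then $(-1)^p\adeg(L_1\cdots L_nx^2)>0$.
\end{enumerate}
\end{Cor}

We do not prove (\ref{zhang}) for all curves, nor do we improve Wilms' constant. Without any assumption on $h(X)$, we can still prove the hard Lefschetz theorem and locate the possible failure of the Hodge index inequality.

\begin{Thm}\label{structure}
Let $X$ be as in Theorem \ref{mainthm}, let $r\ge1$ and let $L$ be a N\'eron--Tate polarization of $X^r$. Then $\widehat R(X^r)$ is finite-dimensional, and $L+\lambda F$ satisfies \emph{(HL)} for all but finitely many $\lambda\in\RR$. There is an orthogonal decomposition of graded $\RR[L,F]$-modules
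$$\widehat R(X^r)=\widehat R_+\oplus\widehat R_{GS}$$
with the following properties.
\begin{enumerate}[(a)]
\item On $\widehat R_+$ the class $L+\lambda F$ satisfies \emph{(HI)} for all sufficiently large $\lambda$.
\item $F$ annihilates $\widehat R_{GS}$. For every non-zero primitive $x\in\widehat R_{GS}^p$ with $2p\le r+1$, the number $(-1)^p\adeg(L^{r+1-2p}x^2)$ has the sign of $h(X)$.
\item If $h(X)=0$, then $\widehat R_{GS}=0$. If $h(X)\ne0$ and $r\ge3$, then $\widehat R_{GS}\ne0$.
\end{enumerate}
\end{Thm}

Let us compare this with earlier work. In codimension one the arithmetic Hodge index theorem is due to Faltings and Hriljac for curves, to Moriwaki \cite{Mor96} in general and to Yuan--Zhang \cite{YZ17} for adelic line bundles. In higher codimension, the conjectures have been verified for certain cellular varieties, see K\"unnemann \cite{Kun95} and Kresch--Tamvakis \cite{KT01}. K\"unnemann, Takeda \cite{Tak98} and Zhang \cite{Zha20} reduced them in general to other conjectures, among them Beilinson's conjectures on homologically trivial cycles in all codimensions. Heights of particular cycles related to the Gross--Schoen cycle were computed in \cite{Zha10} and by Gu \cite{Gu26}. The closest work to ours is \cite{Wil19}, from which we take the graph calculus, and \cite{Zha20}, whose three-step filtration and splitting are the pattern for Section \ref{seclefschetz}.

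The new ingredient is a decomposition
$$\adeg=I'+h(X)\cdot I''$$
in which both $I'$ and $I''$ come from complex geometry. The functional $I'$ accounts for $\varphi(X)$ and the N\'eron--Tate pairing. It is the degree against a product of nef classes on a complex abelian variety, so the descent lemma of Cattani--Kaplan--Schmid \cite{CKS87} applies to it. The functional $I''$ is proportional to the degree on the fibre powers of a Kodaira fibration. Property (HI) is in general not preserved by adding degree maps, but we will see that it is preserved for these two.

\subsubsection*{Outline}
Section \ref{secgraphs} defines $\widehat R(X^r)$ by graphs and decomposes its degree map. In Section \ref{seclefschetz} we give a criterion for (HI) that behaves well under addition. Sections \ref{secabelian} and \ref{seckodaira} treat the two models. They are combined in Section \ref{secproof}, where all statements of this introduction are proved.

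\subsubsection*{Terminology}
Cohomology has real coefficients, and line bundles are written additively. For admissible metrics and intersection numbers we refer to \cite{Zha93,Zha95} and \cite[Sections 2--4]{Wil19}. We put $\xi=\omega/(2g-2)$ and $V=\mathrm{Pic}^0(X)\otimes\RR$, a finite-dimensional space by the Mordell--Weil theorem. For $a\in V$ we normalize the admissible metric by $\langle\hat a,\hat\xi\rangle=0$. Then $(a,b)=-\langle\hat a,\hat b\rangle$ is the positive definite N\'eron--Tate pairing \cite[(5.4)]{Zha93}.

A \emph{duality algebra of dimension $n$} is a finite-dimensional commutative graded $\RR$-algebra $A=\bigoplus_{p=0}^nA^p$ with a linear form $\deg\colon A^n\to\RR$ such that the pairing $\deg(xy)$ is perfect. We define (HL) and (HI) for such an algebra with $n$ in place of $r+1$, and likewise for a graded module with a perfect pairing for which $L$ is self-adjoint. Note that (HI) implies (HL), since an element of degree $p$ killed by $L^{n-2p}$ is primitive and isotropic.

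\section{Tautological classes and graphs}\label{secgraphs}
We abbreviate $D_{jk}=\hat\Delta^\xi_{jk}$ and $a_j=p_j^*\hat a$ for $a\in V$. Together with $F$, these span the line bundles used in the definition of tautological classes. For $\alpha=\xi+a$ we have
\begin{align}\label{translate}
\hat\Delta^\alpha_{jk}=D_{jk}-a_j-a_k-(a,a)F.
\end{align}

To keep track of pushforwards we use marked graphs, as de Jong and van der Lugt \cite{dJL22} do for tautological forms. An \emph{$r$-marked graph} is a finite multigraph, possibly with loops, in which $r$ distinct vertices are marked by $1,\dots,r$. We also allow \emph{legs}, which are half-edges labelled by elements of $V$. Let $\cG_r$ be the real vector space spanned by the isomorphism classes of $r$-marked graphs, subject to linearity in each label. Gluing along the marked vertices makes it a commutative algebra, graded by the \emph{codimension}
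$$\#\{\text{edges}\}+\#\{\text{legs}\}-\#\{\text{unmarked vertices}\}.$$
An edge between $j$ and $k$ stands for $D_{jk}$, a leg $a$ at $j$ stands for $a_j$, and we push forward along the unmarked vertices. Pullback adds isolated marked vertices and pushforward forgets marks. In particular, every $\gamma\in\cG_{2r}$ acts on $\cG_r$ as a correspondence, which we denote by $x\mapsto\gamma_*x$.

A graph with $n$ vertices and of codimension $r$, respectively $r+1$, represents a product of $n$, respectively $n+1$, adelic line bundles on $X^n$. Their geometric and arithmetic intersection numbers define linear forms
$$\deg\colon\cG_r^r\to\RR,\qquad\adeg\colon\cG_r^{r+1}\to\RR,$$
which do not depend on the marks.

Consider such a graph in which every vertex has valence at least $2$, counting legs once and loops twice. A component with $n$ vertices, $e$ edges and $l$ legs satisfies
$$\sum_v(\mathrm{val}(v)-2)=2(e+l-n)-l.$$
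Hence in codimension $r$ all components are circles. In codimension $r+1$ all components but one are circles, and the remaining one is a subdivision of one of the five graphs in Table \ref{tab}.

\begin{table}[ht]
\caption{The basic graphs. Here $\kappa=2g/(2g+1)$.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
Graph&$\adeg$&$I'$&$I''$\\ \hline
one vertex with two loops&$\frac{g}{g-1}\hat\omega^2$&$\kappa\varphi(X)$&$\kappa$\\
two vertices joined by three edges&$h(X)$&$0$&$1$\\
two loops joined by an edge&$0$&$0$&$0$\\
one vertex with a loop and a leg&$0$&$0$&$0$\\
one vertex with two legs $a,b$&$-(a,b)$&$-(a,b)$&$0$\\ \hline
\end{tabular}
\end{table}

\begin{Lem}\label{rules}
The forms $\deg$ and $\adeg$ are determined by Table \ref{tab} and the following rules.
\begin{enumerate}[(R1)]
\item A graph with a vertex of valence at most $1$ has value $0$.
\item Subdividing an edge or a leg does not change the value.
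\item Every component that is a circle contributes a factor $-2g$.
\end{enumerate}
\end{Lem}
\begin{proof}
Without legs this is \cite[Lemmas 5.2--5.5]{Wil19} for $\alpha=\xi$. Rule (R1) remains true with legs because $\deg a=0$. For (R2), the Deligne pairing along the first projection $X^2\to X$ satisfies $\langle\hat\Delta,p_2^*\hat a\rangle=\hat a$ by admissibility. Thus $\langle D_{12},a_2\rangle$ is numerically equal to $\hat a-\langle\hat\xi,\hat a\rangle F=\hat a$. Rule (R3) follows as before from the projection formula. The last two entries of the table are $\langle-2g\hat\xi+\hat\xi^2F,\hat a\rangle=0$ and $\langle\hat a,\hat b\rangle=-(a,b)$.
\end{proof}

We define linear forms $I'$ and $I''$ on $\cG_r^{r+1}$ by (R1)--(R3) and the last two columns of the table. Since $\frac g{g-1}\hat\omega^2=\kappa(\varphi(X)+h(X))$, we get
\begin{align}\label{decomposition}
\adeg=I'+h(X)I''.
\end{align}
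Any linear form $I$ on $\cG_r^{r+1}$ extends to the codimension $r+1$ part of $\cG_r[F]/(F^2)$ by
$$x+Fy\mapsto I(x)+\deg(y).$$
We write $A(I)$ for the quotient of $\cG_r[F]/(F^2)$ by the kernel of the resulting pairing, and we define
$$\widehat R(X^r)=A(\adeg).$$

Next we describe the geometric part. Let $C$ be a compact Riemann surface of genus $g$ and $G=\mathrm{Sp}(H^1(C))$. There is a homomorphism $\rho_0\colon\cG_r\to H^*(C^r)$, compatible with pullbacks and pushforwards, defined as follows. It sends legs to $0$, loops to $-2g$ times the class of a point, and other edges to the K\"unneth component of the diagonal in $H^1(C)\otimes H^1(C)$. We have $\deg=\int\rho_0$. By the first fundamental theorem for the symplectic group, the image of $\rho_0$ is $H^*(C^r)^G$. This is a duality algebra because $G$ is reductive. Hence $\cN=\ker\rho_0$ is the kernel of the pairing $\deg(xy)$, and it does not depend on $C$. We put
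$$R=\cG_r/\cN\cong H^*(C^r)^G.$$
All classes in $R$ are algebraic, and the image of a N\'eron--Tate polarization is a K\"ahler class. It therefore satisfies (HI) on $R$.

For a linear form $I$ as above we set
$$\cN_I=\{x\in\cN\mid I(x\cN)=0\},\qquad N(I)=\cN/\cN_I.$$

\begin{Lem}\label{filtration}
For $A=A(I)$ we have $A/\Ann(F)=R$, $A/FA=\cG_r/\cN_I$ and $\Ann(F)/FA=N(I)$.
\end{Lem}
\begin{proof}
For $x\in\cG_r$, the class $Fx$ vanishes in $A$ if and only if $x\in\cN$. If $x\in\cN_I$, then $y\mapsto I(xy)$ is a linear form on $R$. It equals $y\mapsto\deg(x'y)$ for some $x'$, so $x=Fx'$ in $A$. Conversely, an element of $FA$ is killed by $F$ and orthogonal to $\cN$.
\end{proof}

\section{Lefschetz operators}\label{seclefschetz}
This section is linear algebra; compare the splitting of Arakelov Chow groups in \cite{Zha20}. Let $A$ be a duality algebra of dimension $r+1$ and let $F,L\in A^1$ with $F^2=0$. Then $R=A/\Ann(F)$ is a duality algebra of dimension $r$ with degree map $x\mapsto\deg(Fx)$, and $N=\Ann(F)/FA$ inherits a perfect pairing from $A$. We assume that $L$ satisfies (HI) on $R$. For $2p\le r$ we define
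$$P^p=\{x\in(A/FA)^p\mid L^{r+1-2p}x=0\},\qquad q_L(x)=(-1)^p\deg(L^{r+1-2p}x^2).$$
The quadratic form $q_L$ is well-defined on $P^p$, because $FL^{r+1-2p}x=0$ for every representative $x\in A^p$.

\begin{Pro}\label{criterion}
\begin{enumerate}[(a)]
\item Assume that $L$ satisfies \emph{(HL)} on $N$. Then $P^p$ maps bijectively onto the primitive part of $R^p$, and there is an orthogonal decomposition of graded $\RR[L,F]$-modules
$$A\cong N\oplus\bigoplus_xM_x.$$
Here $x$ runs through $q_L$-orthogonal bases of the spaces $P^p$. For $x\in P^p$ and $m=r-2p$, the module $M_x$ is $H^*(\mathbb P^m\times\mathbb P^1)$ with degrees shifted by $p$ and pairing multiplied by $(-1)^p$. On it, $L+\lambda F$ acts as the class of bidegree $\left(1,\lambda+\frac{q_L(x)}{m+1}\right)$.
\item The class $L$ satisfies \emph{(HI)} on $A$ if and only if it satisfies \emph{(HI)} on $N$ and $q_L$ is positive definite on every $P^p$.
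\end{enumerate}
\end{Pro}
\begin{proof}
We start with a normalization. Let $m=r-2p\ge0$ and let $x\in A^p$ satisfy $L^{m+1}x=Fw$. By the Lefschetz decomposition of $R$ we can write $w=L^my+L^{m+1}y'$ in $R$, with $y\in R^p$ primitive. After replacing $x$ by $x-Fy'$, we have
\begin{align}\label{normal}
L^{m+1}x=FL^my,\qquad L^{m+2}x=0,\qquad FL^{m+1}x=0.
\end{align}

(a) If $x\in A^p$ is primitive in $R$, then $L^{m+1}x$ defines an element of $N^{r+1-p}$. Since $L^{m+1}\colon N^p\to N^{r+1-p}$ is bijective, there is exactly one way to correct $x$ by an element of $N^p$ so that it lies in $P^p$. This proves the first assertion.

Consequently the form $(-1)^p\deg(FL^mxx')$ is positive definite on $P^p$. Choose an orthonormal basis for it that diagonalizes $q_L$, and represent each basis element by some $x$ satisfying (\ref{normal}). Pairing the first equation of (\ref{normal}) with all basis elements gives $y=q_L(x)x$ in $R$. Hence $\zeta=L-\frac{q_L(x)}{m+1}F$ satisfies
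$$\zeta^{m+1}x=0,\qquad\deg(F\zeta^mx^2)=(-1)^p.$$
So $M_x=\RR[L,F]x$ is isomorphic to $\RR[\zeta,F]/(\zeta^{m+1},F^2)$ and has the stated form.

Let $x\ne x'$ be basis elements of degrees $p\le p'$. The numbers $\deg(L^{r+1-p-p'}xx')$ and $\deg(FL^{r-p-p'}xx')$ vanish, by the choice of the basis if $p=p'$ and by (\ref{normal}) for $x'$ if $p<p'$. Thus the $M_x$ are pairwise orthogonal. Their sum $M$ is non-degenerate, has dimension $2\dim R$ and maps onto $R$. In particular $FA\subseteq M$. Therefore $M^\perp$ lies in $(FA)^\perp=\Ann(F)$ and meets $FA$ trivially. Counting dimensions, we see that it maps isomorphically onto $N$.

(b) A class of bidegree $(1,\nu)$ on $\mathbb P^m\times\mathbb P^1$ satisfies (HI) if and only if $\nu>0$. By (a), it remains to show that (HI) on $A$ implies (HL) on $N$. Let $x\in\Ann(F)$ have degree $p$ with $2p\le r$, and suppose $L^{m+1}x\in FA$. We may assume (\ref{normal}) without changing the image of $x$ in $N$. Then $x$ is primitive in $A$ and $\deg(L^{m+1}x^2)=\deg(L^my\cdot Fx)=0$. Hence $x=0$. So $L^{m+1}\colon N^p\to N^{r+1-p}$ is injective, and by duality it is bijective.
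\end{proof}

\section{Nef classes on abelian varieties}\label{secabelian}
In this section we realize $I'$. We use the descent lemma \cite[Lemma~1.16]{CKS87} in the following form, which is the Hodge--Tate case of \cite[Theorem~3.2]{Cat08}.

\begin{Thm}[Cattani--Kaplan--Schmid]\label{descent}
Let $E$ be a duality algebra and let $\mathcal C\subseteq E^1$ be an open convex cone whose elements satisfy \emph{(HI)}. If $T$ lies in the closure of $\mathcal C$, then every element of $\mathcal C$ satisfies \emph{(HI)} on $E/\Ann(T)$, with the degree map $x\mapsto\deg(Tx)$.
\end{Thm}

Let $(J,\theta)$ be the Jacobian of the Riemann surface $C$. For two real linear combinations $x,y$ of the coordinates of a power of $J$, we define the cohomology class
$$\mathcal P(x,y)=(x+y)^*\theta-x^*\theta-y^*\theta.$$
It is bilinear in $x$ and $y$, and $\mathcal P(x,x)=2x^*\theta$. Writing $\theta$ in a symplectic basis of $H^1(C)$, one finds
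\begin{align}\label{contraction}
\int_{x\in C}\mathcal P(x,y)\mathcal P(x,z)=-\mathcal P(y,z),\qquad\int_{x\in C}\mathcal P(x,x)=2g,
\end{align}
where $x$ is a coordinate not occurring in $y$ and $z$. The restriction of $-\mathcal P(x_j,x_k)$ to $C^r$ is $\rho_0(D_{jk})$.

Choose an isometric embedding $V\subseteq\RR^s$ with $s\ge1$. Let $y_1,\dots,y_s$ be the coordinates of $J^s$, and write $a\cdot y$ for their linear combination with coefficient vector $a\in V$. We put
$$\Theta=\sum_{i=1}^sy_i^*\theta,\qquad F=\tfrac2s\Theta,$$
and let $\beta$ be the positive multiple of $\Theta^{gs-1}$ with $\int_{J^s}\beta F=1$. The algebra $\mathcal H=H^*(J^s)/\Ann(\beta)$ vanishes in cohomological degrees above $2$, and in it we have
\begin{align}\label{gram}
\mathcal P(y_i,y_k)=\delta_{ik}F,\qquad\mathcal P(a\cdot y,b\cdot y)=(a,b)F.
\end{align}
Further, we put
$$c=\frac{\kappa\varphi(X)}{4g(g-1)},\qquad\eta_j=\frac{(x_j^*\theta+cF)^{g-1}}{(g-1)!}.$$
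We have $c\ge0$, because Zhang's local invariants are non-negative by \cite[Section~2.5]{Zha10} and \cite[Theorem~2.11]{Cin11}.

We define a homomorphism $\rho_1\colon\cG_r[F]/(F^2)\to H^*(J^r)\otimes\mathcal H$ by attaching a copy of $J$ with coordinate $x_j$ to each vertex $j$. We send $D_{jk}$ to $-\mathcal P(x_j,x_k)$ and $a_j$ to $\mathcal P(x_j,a\cdot y)$. At each unmarked vertex $j$ we multiply by $\eta_j$ and integrate over $x_j$.

\begin{Lem}\label{firstmodel}
For $x\in\cG_r^{r+1}$ and $x'\in\cG_r^r$ we have
$$\int_{J^{r+s}}\rho_1(x+Fx')\,\eta_1\cdots\eta_r\,\beta=I'(x)+\deg(x').$$
\end{Lem}
\begin{proof}
Every vertex is integrated against
$$\frac{\theta^{g-1}}{(g-1)!}+cF\frac{\theta^{g-2}}{(g-2)!}\in H^*(J)\otimes\mathcal H.$$
A vertex of valence $k$ contributes a class in $H^k(J)$, so the result is zero unless all valences are $2$ or $4$. This gives (R1) and the three zeros in the column of $I'$. At a vertex of valence $2$ we integrate over $C\subseteq J$, by Poincar\'e's formula. Thus (\ref{contraction}) and (\ref{gram}) give (R2), (R3) and the last entry. Finally, a vertex with two loops has the value $4c\int_J\theta^g/(g-2)!=\kappa\varphi(X)$.
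\end{proof}

\begin{Pro}\label{abelian}
$A(I')$ is a duality algebra of dimension $r+1$. For every N\'eron--Tate polarization $L$ and every $\lambda>0$, the class $L+\lambda F$ satisfies \emph{(HI)} on it.
\end{Pro}
\begin{proof}
The duality algebra $E=H^*(J^{r+s})^G$ is generated by the classes $\mathcal P$, again by the first fundamental theorem. Its degree one part is the space of real quadratic forms in $x_1,\dots,x_r,y_1,\dots,y_s$, where the square of a linear form $x$ corresponds to $x^*\theta$. The positive definite forms are K\"ahler classes, so they make up a cone $\mathcal C$ as in Theorem \ref{descent}.

The image of $\rho_1$ consists of $G$-invariants, and by (\ref{gram}) it contains the images of the generators of $E$. It therefore equals the image of $E$ in $H^*(J^r)\otimes\mathcal H$. By Lemma \ref{firstmodel},
$$A(I')\cong E/\Ann(\eta_1\cdots\eta_r\beta).$$
Up to a positive factor, $\eta_1\cdots\eta_r\beta$ is a product of positive semidefinite forms. Applying Theorem \ref{descent} once for each factor, we find that all elements of $\mathcal C$ satisfy (HI) on $A(I')$. By (\ref{translate}), the class $L+\lambda F$ is represented by
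$$\sum_{j,k=1}^rt_{jk}(x_j+a\cdot y)(x_k+a\cdot y)+\frac{2\lambda}s\sum_{i=1}^sy_i^2,$$
which is positive definite.
\end{proof}

\section{Kodaira fibrations}\label{seckodaira}
We now realize $I''$, assuming $g\ge3$. For a N\'eron--Tate polarization $L$ with $\alpha=\xi+a$, we use (\ref{translate}) to write
\begin{align}\label{free}
L=\ell+\lambda_aF,\qquad\ell=-\frac12\sum_{j,k=1}^rt_{jk}(D_{jk}-a_j-a_k)\in\cG_r^1.
\end{align}

As $g\ge3$, there is a smooth non-isotrivial family $\mathcal X\to B$ of genus $g$ curves over a smooth projective connected complex curve, and $\omega_{\mathcal X/B}^2>0$; see \cite{HM98}. Let $f\colon Y\to B$ be its $r$-th fibre power. We define $\rho_2\colon\cG_r\to H^*(Y)$ by sending legs to $0$, interpreting (\ref{delta}) for $\alpha=\xi$ on the fibre powers of $\mathcal X$, and pushing forward along unmarked vertices. Here $F$ is the class of a fibre. By base change and the projection formula, $\rho_2$ is a homomorphism compatible with correspondences.

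\begin{Lem}\label{secondmodel}
We have $\int_Y\rho_2=h_0I''$ on $\cG_r^{r+1}$, where $h_0=\frac{2g+1}{2g-2}\omega_{\mathcal X/B}^2>0$. For every $\lambda>0$ the class $\rho_2(\ell)+\lambda F$ is K\"ahler.
\end{Lem}
\begin{proof}
The computation of \cite[Lemmas 5.2--5.5]{Wil19} uses only the projection formula, adjunction and the value of $\Delta^3$. It applies to $\mathcal X\to B$, where adjunction gives $\Delta^3=\omega^2_{\mathcal X/B}$. So we obtain the values of Lemma \ref{rules} for graphs without legs, with $\omega^2_{\mathcal X/B}$ in place of $\hat\omega^2$ and $0$ in place of $\varphi(X)$. These are the values of $h_0I''$.

The class $\rho_2(\ell)$ is ample on the fibres of $f$. Let $B'\to Y$ be a smooth projective curve dominating $B$. It defines sections $\sigma_1,\dots,\sigma_r$ of the surface $\mathcal X\times_BB'$, and the degree of $D_{jk}$ on $B'$ is $(\sigma_j-\xi)\cdot(\sigma_k-\xi)$. By the Hodge index theorem, this matrix is negative semidefinite. Hence $\rho_2(\ell)$ is nef. For small $\epsilon>0$, the class
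$$\rho_2(\ell)+\lambda F=(1-\epsilon)\rho_2(\ell)+\epsilon\left(\rho_2(\ell)+\epsilon^{-1}\lambda F\right)$$
is thus the sum of a nef and an ample class.
\end{proof}

We write $A_Y=\bigoplus_pH^{p,p}(Y,\RR)$. It is a duality algebra of dimension $r+1$ containing the image of $\rho_2$.

\begin{Pro}\label{kodaira}
We have $\cN_{I''}=\rho_2^{-1}(FA_Y)$. For all real numbers $h>0$ and $\lambda>0$, the ring $A(hI'')$ is a duality algebra of dimension $r+1$ on which $\ell+\lambda F$ satisfies \emph{(HI)}.
\end{Pro}
\begin{proof}
The Leray spectral sequence of $f$ degenerates, and the image of $H^*(Y)$ in the cohomology of a fibre $C^r$ is the Hodge substructure of monodromy invariants \cite[Section~4.1]{Del71}. This image is stable under the Lefschetz operator of $\ell$ and its dual operator $\Lambda$. Hence the intersection pairing of $C^r$ is non-degenerate on it. It follows that the annihilator of $F$ in $H^*(Y)$ is the kernel of restriction to $C^r$. Dually, $FH^*(Y)$ is the last step $H^2(B,R^*f_*\RR)$ of the Leray filtration. Therefore $A_Y/\Ann(F)$ embeds into $H^*(C^r)$, so that $\ell$ satisfies (HI) on it, and
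$$N_Y=\Ann(F)/FA_Y\subseteq H^1(B,R^*f_*\RR).$$
By Lemma \ref{secondmodel}, the Hodge--Riemann relations and Proposition \ref{criterion}(b), the class $\ell$ satisfies (HI) on $N_Y$, and the forms $q_{\ell+\lambda F}$ of $A_Y$ are positive definite for $\lambda>0$.

The restriction of $\rho_2$ to a fibre is $\rho_0$, so $\rho_2$ maps $\cN$ to $\Ann(F)$. Let $N''\subseteq N_Y$ be the image. We claim that the pairing is non-degenerate on $N''$. The operator $\Lambda$ on $H^*(C^r)$ commutes with $G$. It is therefore given by a correspondence in $H^*(C^{2r})^G$, which we write as $\rho_0(\gamma)$ with $\gamma\in\cG_{2r}$. The same $\gamma$ works for every fibre. Hence the relative correspondence $\rho_2(\gamma)$ induces $\Lambda$ on $R^*f_*\RR$ and on $H^1(B,R^*f_*\RR)$. Since $\gamma_*\cN\subseteq\cN$, the space $N''$ is stable under both $\ell$ and $\Lambda$. So it has a Lefschetz decomposition, and by (HI) on $N_Y$ the forms on its primitive parts are definite. This proves the claim.

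By the claim and Lemma \ref{secondmodel}, we have $N(I'')=N''$ and $\cN_{I''}=\rho_2^{-1}(FA_Y)$. Put $A=A(h_0I'')$. By Lemma \ref{filtration}, it is a duality algebra and $A/FA$ embeds into $A_Y/FA_Y$. This embeds each space $P^p$ of $A$ into that of $A_Y$, preserving $q_{\ell+\lambda F}$. Proposition \ref{criterion}(b) now gives (HI) for $h=h_0$. The general case follows by multiplying $F$ and the degree map by positive constants.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{structure}}\label{secproof}
We write $h=h(X)$. If $h=0$, then $\widehat R(X^r)=A(I')$. Both theorems then follow from Propositions \ref{abelian} and \ref{criterion}, with $\widehat R_{GS}=0$. This includes all hyperelliptic curves, whose canonical Gross--Schoen cycle has height zero \cite[Section~1.3]{Zha10}. In proving the two theorems we may thus assume $h\ne0$ and $g\ge3$.

The next lemma says that the two models are independent of each other. Its proof is the reason for allowing pushforwards in the definition of tautological classes.

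\begin{Lem}\label{independence}
The map $\cN\to N(I')\oplus N(I'')$ is surjective. Consequently $\cN_{\adeg}=\cN_{I'}\cap\cN_{I''}$, and there is an orthogonal decomposition of $\cG_r$-modules
\begin{align}\label{splitting}
N(\adeg)=N(I')\oplus N(hI'').
\end{align}
\end{Lem}
\begin{proof}
Given $x\in\cN$, it suffices to find an element of $\cN_{I'}$ with the same image in $N(I'')$. Both $\rho_0$ and $\rho_2$ kill graphs with legs, so we may assume that $x$ involves no legs. Consider the correspondence
$$\Pi=\prod_{j=1}^r\left(D_{j,r+j}-\frac{D_{jj}+D_{r+j,r+j}}{2g}\right)\in\cG_{2r}.$$
Under $\rho_2$, its $j$-th factor is the class of a relative diagonal plus a multiple of $F$. Hence $\rho_2(\Pi_*x-x)\in FA_Y$, and $\Pi_*x-x\in\cN_{I''}$ by Proposition \ref{kodaira}.

On graphs without legs, $\rho_1$ takes values in $H^*(J^r)^G[F]/(F^2)$. Modulo $F$, all integrations in its definition are over the curve $C$. So $\rho_1(x)$ is congruent to a class $x_0\in H^*(J^r)$ whose restriction to $C^r$ is $\rho_0(x)=0$. Therefore
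$$\rho_1(\Pi_*x)\equiv\int_{C^r}x_0\cdot\rho_1(\Pi)=0\pmod F.$$
Thus $\Pi_*x$ lies in $FA(I')$, which means $\Pi_*x\in\cN_{I'}$ by Lemma \ref{filtration}. This proves surjectivity.

By (\ref{decomposition}), the pairing $\adeg(xy)$ on $\cN$ is the pullback along this surjection of the perfect pairing $I'\oplus hI''$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{filtration} and (\ref{splitting}), the ring $\widehat R(X^r)$ is a duality algebra of dimension $r+1$. By Propositions \ref{abelian}, \ref{kodaira} and \ref{criterion}(b), the class $L$ satisfies (HI) on $N(I')$ and on $N(I'')$. So it satisfies (HL) on $N(\adeg)$, whatever the sign of $h$. Proposition \ref{criterion}(a) gives an orthogonal decomposition
\begin{align}\label{final}
\widehat R(X^r)\cong\bigoplus_xM_x\oplus N(I')\oplus N(hI'').
\end{align}
We let $\widehat R_{GS}$ be the last summand and $\widehat R_+$ the sum of the others. A class of bidegree $(1,\nu)$ on $\mathbb P^m\times\mathbb P^1$ satisfies (HL) if $\nu\ne0$ and (HI) if $\nu>0$. This proves the assertion on (HL) as well as (a) and (b).

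For (c), let $r\ge3$ and let $\Gamma\in\cG_r^2$ be the graph with one unmarked vertex, joined to each of the vertices $1,2,3$. It lies in $\cN$ because it has a trivalent vertex. The product of $\Gamma$ with $\Gamma D_{44}\cdots D_{rr}$ consists of $r-3$ loops and a subdivision of the second graph in Table \ref{tab}. Its value under $I''$ is $(-2g)^{r-3}\ne0$. Hence $N(I'')\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Clearly (b) implies (c). If $h<0$ and $r\ge3$, then $\widehat R_{GS}$ is non-zero and satisfies (HL), so it contains a non-zero primitive class. By Theorem \ref{structure}(b), this class violates the non-strict inequality for every $\lambda$. Hence (c) implies (a).

It remains to prove (b) for $h>0$. By (\ref{splitting}), the class $L$ satisfies (HI) on $N(\adeg)$. In view of Proposition \ref{criterion}(b), we have to show that $q_{L+\lambda F}$ is positive definite.

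Let $x\in\cG_r^p$ represent a non-zero element of $P^p$, and put $m=r-2p$. With the notation of (\ref{free}), we have
$$\ell^{m+1}x\in\cN_{\adeg}=\cN_{I'}\cap\cN_{I''}.$$
The image of $x$ in $R$ is non-zero by Proposition \ref{criterion}(a). So $x$ also represents non-zero elements of the spaces $P^p$ of $A(I')$ and of $A(hI'')$. Using (\ref{decomposition}), we compute
\begin{align*}
q_{L+\lambda F}(x)={}&(-1)^p\Big(I'(\ell^{m+1}x^2)+(m+1)\big(\lambda_a+\tfrac\lambda2\big)\deg(\ell^mx^2)\Big)\\
&+(-1)^p\Big(hI''(\ell^{m+1}x^2)+(m+1)\tfrac\lambda2\deg(\ell^mx^2)\Big).
\end{align*}
The first summand is $q_{L+\frac\lambda2F}(x)$ computed in $A(I')$, and the second is $q_{\ell+\frac\lambda2F}(x)$ computed in $A(hI'')$. Both are positive by Propositions \ref{abelian}, \ref{kodaira} and \ref{criterion}(b).
\end{proof}

Finally, we deduce the corollaries, where $h=0$ is allowed again.

\begin{proof}[Proof of Corollary \ref{unconditional}]
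Hyperelliptic curves have $h=0$. For $g\ge3$, Gao and Zhang \cite[Theorem~1.1 and Corollary~1.2]{GZ24} provide a dense open subset $U$ and constants $\epsilon,c>0$ such that
$$\frac{h(X)}{[K:\mathbb Q]}\ge\epsilon\,h_{\mathrm{Fal}}(X)-c$$
on $U(\overline{\mathbb Q})$, and such that the left-hand side has the Northcott property there. They work on the finite cover of $\mathcal M_g$ parametrizing the roots $\xi$ of $\omega$. As $h$ does not depend on the root, their statement descends to $\mathcal M_g$. Now apply Theorem \ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mixed}]
(a) The forms $q_{L+\lambda F}$ are positive definite for all $\lambda>0$, so $q_L\ge0$. In the decomposition of Proposition \ref{criterion}(a), the class $L$ therefore satisfies (HI) on every summand except those $M_x$ on which it acts as the class $\zeta$ of bidegree $(1,0)$. On these, the primitive elements are multiples of powers of $\zeta$. They are isotropic because $\zeta^{m+1}=0$.

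(b) For fixed $\alpha$, the classes in question form a convex cone, and all of them satisfy (HI) by Theorem \ref{mainthm}. Thus $\widehat R(X^r)$ is a polarized Hodge--Lefschetz module whose polarizing cone contains $L_0,\dots,L_n$. The assertion is the mixed Hodge--Riemann relation for such modules \cite[Theorem~4.4]{Cat08}.
\end{proof}

\end{document}
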